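\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\DeclareMathOperator{\rk}{Rk}

\title{Decoding rank metric Reed--Muller codes by cancelling leading terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

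\begin{document}

\begin{abstract}
In this article, we give a short proof of a theorem of Couvreur and Pratihar: a rank metric Reed--Muller code over an Abelian extension $\LL/\K$ of degree $N$ can be decoded up to half its minimum distance with $\widetilde{\OO}(N^4)$ operations in $\K$. Both the correctness and the running time of our decoder come from one fact: the left multiples of an error of rank $t$ have at most $t$ different leading monomials.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Rank metric codes} go back to Delsarte \cite{Del}, Gabidulin \cite{Gab} and Roth \cite{Roth}. The best known of them, Gabidulin codes, consist of polynomials of bounded degree in a generator of a cyclic Galois group, and they exist in any characteristic \cite{ALR}. Augot, Couvreur, Lavauzelle and Neri \cite{ACLN} considered an arbitrary Abelian extension $\LL/\K$ of degree $N$ and polynomials of bounded total degree in several generators. The resulting codes are the \emph{rank metric Reed--Muller codes}.

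The decoder of \cite{ACLN} does not reach half the minimum distance. Couvreur and Pratihar \cite{CP} reached this radius for the whole family, deterministically and with $\widetilde{\OO}(N^4)$ operations in $\K$. They complete the partially known Dickson matrix of the error by majority voting. Their proof locates the unknown entries, studies the ranks of nested submatrices, and then obtains the running time from a second algorithm, which performs Gaussian elimination with formal variables. A later recursive decoder \cite{CPrec} is faster, but it requires the Galois group to be $(\mathbb{Z}/2\mathbb{Z})^m$ and may fail on some errors.

\subsection*{Our contribution}
We give a simpler, self-contained proof of the theorem of \cite{CP}, with the same generality, radius and complexity (Theorem~\ref{thm:main}). The decoder keeps $N$ left multiples of the received word and repeats three steps: cancel leading terms, vote, and subtract one term of the codeword. It never handles an unknown quantity or the rank of a submatrix. The only property of the error that we use is that its left multiples have at most $t$ leading monomials when its rank is $t$. This bounds the number of wrong votes, which gives correctness. It also bounds the number of cancellations, which gives the complexity of the same algorithm.

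Several ingredients are borrowed. Majority voting of this kind, with the inequality that ends the proof of Proposition~\ref{pro:vote}, is due to Feng and Rao \cite{FR} and Duursma \cite{Duu}, and its use for these codes is the idea of \cite{CP}. Voting on multiples of the received word while removing the message term by term follows the decoder of Lee, Bras-Amor\'os and O'Sullivan \cite{LBO} for algebraic geometry codes. The cancellation loop is in the style of Mulders and Storjohann \cite{MS}. Forbes and Shpilka \cite{FS} use a related row reduction to recover a low rank matrix one diagonal at a time.

\subsection*{Organization of the article}
Section~\ref{sec:prelim} defines the codes and proves three elementary lemmas. Section~\ref{sec:decoding} contains the decoder, its analysis and a comparison with earlier proofs. Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

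\subsection{Notation}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $\widetilde{\OO}$ hides logarithmic factors. We fix a Galois extension $\LL/\K$ with group
\[
\GG=\langle\theta_1\rangle\times\cdots\times\langle\theta_m\rangle,
\]
where $\theta_s$ has order $n_s$. Put $\bth=(\theta_1,\dots,\theta_m)$, $\nn=(n_1,\dots,n_m)$ and $N=n_1\cdots n_m$. Each $j\in[0,N-1]$ has unique \emph{digits} $j_s\in[0,n_s-1]$ such that
\[
j=j_1+j_2n_1+\cdots+j_mn_1\cdots n_{m-1}.
\]
As in \cite{CP}, we number the elements of $\GG$ by $g_j\eqdef\theta_1^{j_1}\cdots\theta_m^{j_m}$.

\subsection{Rank metric Reed--Muller codes}
The \emph{skew group algebra} $\LL[\GG]$ is the $\LL$-vector space with basis $g_0,\dots,g_{N-1}$, with the product $(ag)(bh)=a\,g(b)\,gh$ for $a,b\in\LL$ and $g,h\in\GG$. We write $[P]_j$ for the coefficient of $g_j$ in $P\in\LL[\GG]$. The element $P$ acts on $\LL$ as the $\K$-linear map $x\mapsto\sum_j[P]_j\,g_j(x)$, and products act by composition. By the linear independence of field automorphisms, this map determines $P$. Its rank over $\K$ is denoted by $\rk P$.

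\begin{defn}[\cite{ACLN}]
Let $0\le r\le\sum_s(n_s-1)$ and $S\eqdef\{w\in[0,N-1] : w_1+\cdots+w_m\le r\}$. The \emph{$\bth$-Reed--Muller code} $\RM_{\bth}(r,\nn)$ is the $\LL$-span of the $g_w$ with $w\in S$. Its dimension is $k=|S|$, and its \emph{minimum distance} $d$ is the least rank of a nonzero codeword.
\end{defn}

For $w\in[0,N-1]$, the integers that can be added to $w$ without a carry form the set
\[
B_w\eqdef\{j\in[0,N-1] : j_s+w_s<n_s\text{ for all }s\}.
\]
The next lemma is all that we need to know about $d$. It is one half of the distance formula \cite[Thm.~50]{ACLN}, and we include the standard product construction that proves it.

\begin{lem}\label{lem:box}
For every $w\in S$, we have $|B_w|\ge d$.
\end{lem}

\begin{proof}
Let $\LL_s$ be the subfield fixed by all the $\theta_u$ with $u\ne s$. It has degree $n_s$ over $\K$ and is stable under $\theta_s$. Only the identity fixes all the $\LL_s$, so the products $x_1\cdots x_m$ with $x_s\in\LL_s$ span $\LL$ over $\K$.

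Choose a nonzero $Q_s=\sum_{e=0}^{w_s}a_{s,e}\theta_s^e$, with $a_{s,e}\in\LL_s$, that vanishes on $w_s$ given $\K$-independent elements of $\LL_s$. This is possible because there are $w_s$ homogeneous linear equations in $w_s+1$ unknowns. Then $\dim_\K Q_s(\LL_s)\le n_s-w_s$. The element
\[
Q\eqdef\sum_{e_1,\dots,e_m}a_{1,e_1}\cdots a_{m,e_m}\,\theta_1^{e_1}\cdots\theta_m^{e_m}
\]
is a nonzero codeword, and $Q(x_1\cdots x_m)=Q_1(x_1)\cdots Q_m(x_m)$ for $x_s\in\LL_s$. Therefore $d\le\rk Q\le\prod_s(n_s-w_s)=|B_w|$.
\end{proof}

\subsection{Leading terms}
The \emph{degree} $\deg P$ of $P\in\LL[\GG]$ is the largest $j$ such that $[P]_j\ne0$, with $\deg0=-\infty$. (It is not the total degree in the $\theta_s$.) We call $P$ \emph{monic} if $[P]_{\deg P}=1$.

\begin{lem}\label{lem:product}
Let $j,w\in[0,N-1]$, let $A$ be monic of degree $j$ and let $\deg P\le w$. Then $\deg(AP)\le j+w$. If $j\in B_w$, then $[AP]_{j+w}=g_j([P]_w)$.
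\end{lem}

\begin{proof}
The index of $g_ig_v$ has digits $(i_s+v_s)\bmod n_s$. Hence it is at most $i+v$, with equality if $i\in B_v$. So in the sum
\[
AP=\sum_{i\le j,\ v\le w}[A]_i\,g_i([P]_v)\,g_ig_v
\]
all terms have degree less than $j+w$, except possibly $g_j([P]_w)\,g_jg_w$. Both claims follow.
\end{proof}

The last lemma is the familiar leading monomial bound on the rank; compare \cite{ACLN,NZ}.

\begin{lem}\label{lem:degrees}
Let $E\in\LL[\GG]$ with $\rk E\le t$. The $\LL$-space $\{AE : A\in\LL[\GG]\}$ has dimension at most $t$. In particular, its nonzero elements have at most $t$ different degrees.
\end{lem}

\begin{proof}
Every $AE$ vanishes on $\ker E$, and the $\K$-linear maps $\LL/\ker E\to\LL$ form an $\LL$-space of dimension $\rk E$. Nonzero elements of distinct degrees are linearly independent over $\LL$.
\end{proof}

\section{Decoding \texorpdfstring{$\bth$}{theta}-Reed--Muller codes}\label{sec:decoding}

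\begin{pb}
A word $Y=C+E$ is received, where $C\in\RM_{\bth}(r,\nn)$ and $\rk E\le t\le\frac{d-1}{2}$. Compute $C$ and $E$.
\end{pb}

We remove the terms of $C$ from $Y$ by decreasing index. When we reach $w\in S$, we hold a word
\begin{equation}\label{eq:state}
Z=P+E,\qquad\text{where}\quad P=\sum_{v\le w}[C]_v\,g_v,
\end{equation}
and we look for $[C]_w$. If we knew a monic $A$ of degree $j\in B_w$ with $AE=0$, then Lemma~\ref{lem:product} would let us read $[C]_w$ from $AZ=AP$. Since we know no such $A$, we keep one monic element of each degree and take a vote.

\subsection{Recovering one coefficient by majority voting}
Let $w\in S$ and let $Z$ be as in \eqref{eq:state}. For each $j\in[0,N-1]$, let $A_j$ be any monic element of degree $j$, and put $R_j\eqdef A_jZ$.

\begin{defn}\label{def:vote}
An index $j$ is \emph{high} if $\deg R_j>j+w$. Let $H$ be the set of high indices. The set of \emph{voters} is
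\[
V\eqdef B_w\setminus\bigcup_{i\in H}\{\,i,\ \deg R_i-w\,\},
\]
and the \emph{vote} of $j\in V$ is $g_j^{-1}([R_j]_{j+w})$.
\end{defn}

We have $A_jE=R_j-A_jP$, and $\deg(A_jP)\le j+w$ by Lemma~\ref{lem:product}. Hence
\begin{equation}\label{eq:high}
\deg(A_jE)=\deg R_j\quad\text{if }j\in H,\qquad\qquad\deg(A_jE)\le j+w\quad\text{if }j\notin H.
\end{equation}

\begin{pro}\label{pro:vote}
If the $R_i$ with $i\in H$ have distinct degrees, then more than half of the voters vote for $[C]_w$.
\end{pro}

\begin{proof}
Let $F$ be the set of voters whose vote is not $[C]_w$. For $j\in F$, Lemma~\ref{lem:product} gives
\[
[A_jE]_{j+w}=[R_j]_{j+w}-g_j([C]_w)\ne0,
\]
so $\deg(A_jE)=j+w$ by \eqref{eq:high}. For $i\in H$, we have $\deg(A_iE)=\deg R_i$. All these degrees are distinct, by the hypothesis and the definition of $V$. Lemma~\ref{lem:degrees} gives $|H|+|F|\le t$, and then Lemma~\ref{lem:box} gives
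\[
|V|\ \ge\ d-2|H|\ >\ 2t-2|H|\ \ge\ 2|F|.\qedhere
\]
\end{proof}

\subsection{The algorithm}
If two high indices violate the hypothesis of Proposition~\ref{pro:vote}, we cancel one leading term against the other. This gives Algorithm~\ref{alg:dec}, in which high indices and voters always refer to the current $w$ and the current $R_j$.

\begin{algorithm}[ht]
\caption{Decoding by cancelling leading terms}\label{alg:dec}
\DontPrintSemicolon
\KwData{$Y=C+E$ with $C\in\RM_{\bth}(r,\nn)$ and $\rk E\le\frac{d-1}{2}$.}
\KwResult{The pair $(C,E)$.}
$Z\gets Y$, and $(A_j,R_j)\gets(g_j,\,g_jY)$ for all $j\in[0,N-1]$\;
\For{$w\in S$ in decreasing order}{
  \While{two high indices $i<j$ satisfy $\deg R_i=\deg R_j$}{
    \textbf{Cancel:} $(A_j,R_j)\gets(A_j-\lambda A_i,\ R_j-\lambda R_i)$, with $\lambda\in\LL$ such that $\deg R_j$ drops\;
  }
  \textbf{Vote:} $c\gets$ the most frequent vote\;
  \textbf{Subtract:} $Z\gets Z-cg_w$, and $R_j\gets R_j-A_j\cdot(cg_w)$ for all $j$\;
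}
\Return $(Y-Z,\,Z)$\;
\end{algorithm}

\begin{exa}
Take $\K=\Q$ and $\LL=\Q(\sqrt2,\sqrt3)$, where $\theta_1$ changes only the sign of $\sqrt2$ and $\theta_2$ only that of $\sqrt3$. For $r=0$, we have $S=\{0\}$ and $d=4$. Let $C=\sqrt2\,g_0$ and let $E=g_0+g_1+g_2+g_3$ be the trace, which has rank $1$. At first, every $R_j=g_j(\sqrt2)\,g_j+E$ has degree $3$, and $H=\{0,1,2\}$. Two cancellations against $R_0$ give $R_1=-\sqrt2\,(g_1+g_0)$ and $R_2=\sqrt2\,(g_2-g_0)$. Now $H=\{0\}$ and $V=\{1,2\}$, and both votes are $\sqrt2$. The excluded indices $0$ and $3$ would both have voted for $1+\sqrt2$.
\end{exa}

\subsection{Correctness and complexity}
We use the model of \cite{CP}. Elements of $\LL$ are written in the power basis of a primitive element. An arithmetic operation in $\LL$ is then an operation on polynomials modulo a polynomial of degree $N$, and costs $\widetilde{\OO}(N)$ operations in $\K$ \cite[Cor.~11.11]{GG}. Elements of $\GG$ are stored as $N\times N$ matrices over $\K$, so applying one costs $\OO(N^2)$ operations in $\K$. These matrices do not depend on $Y$, and they can be obtained from those of the $\theta_s$ with $\OO(N^4)$ operations.

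\begin{thm}\label{thm:main}
Let $\LL/\K$ be an Abelian extension of degree $N$, given with a primitive element, and let $\RM_{\bth}(r,\nn)$ be any $\bth$-Reed--Muller code over it, of minimum distance $d$. Algorithm~\ref{alg:dec} corrects every error of rank at most $\frac{d-1}{2}$, using $\widetilde{\OO}(N^4)$ operations in $\K$.
\end{thm}

\begin{proof}
\emph{Correctness.} Every step preserves the identities $R_j=A_jZ$. Each $A_j$ stays monic of degree $j$, because $i<j$ in a cancellation. The while loop ends because each cancellation lowers the degree of one $R_j$. Equation \eqref{eq:state} holds in the first round. If it holds in round $w$, then $c=[C]_w$ by Proposition~\ref{pro:vote}, so it holds in the next round. After the last round, $Z=E$.

\emph{Number of cancellations.} Just before a cancellation modifies $A_j$, the index $j$ is high, so $A_jE$ and $R_j$ have the same degree $e>j+w$ by \eqref{eq:high}. Just after it, $\deg R_j<e$, so $\deg(A_jE)<e$ by \eqref{eq:high} again. No other step changes $A_jE$. By Lemma~\ref{lem:degrees}, each $A_j$ is therefore modified at most $t$ times \emph{during the whole run}. There are at most $tN$ cancellations in all.

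\emph{Cost.} The initialization takes $N^2$ applications of elements of $\GG$. A cancellation takes $\OO(N)$ operations in $\LL$, and the pair $(i,j)$ is found in one pass over the $N$ degrees. Each of the $k$ votes takes at most $N$ applications of elements of $\GG$ and $N^2$ comparisons. Since
\begin{equation}\label{eq:update}
A_j\cdot(cg_w)=\sum_i[A_j]_i\,g_i(c)\,g_ig_w,
\end{equation}
each of the $k$ subtraction steps takes $\OO(N^2)$ operations in $\LL$ once the $N$ conjugates of $c$ are computed. As $t,k\le N$, the total is $\OO(N^3)$ operations in $\LL$ and $\OO(N^2)$ applications of elements of $\GG$. This is $\widetilde{\OO}(N^4)$ operations in $\K$.
\end{proof}

The appendix of \cite{CP} gives a finer count, which leaves aside the cost of the conjugates of the received coefficients. Although Theorem~\ref{thm:main} does not need it, we check that Algorithm~\ref{alg:dec} meets this count too.

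\begin{pro}\label{pro:fine}
Let $t\ge1$, and always choose the pair $(i,j)$ in the while loop with $j$ minimal. After its initialization, Algorithm~\ref{alg:dec} can be run with $\OO(tN^2)$ operations in $\LL$ and $\OO(kN)$ applications of elements of $\GG$.
\end{pro}

\begin{proof}
Let $I$ be the set of indices $i$ such that $g_iE$ is not in the $\LL$-span of the $g_lE$ with $l<i$. By Lemma~\ref{lem:degrees}, $|I|\le t$. Suppose that the pair $(i,j)$ is chosen. By \eqref{eq:high} and the minimality of $j$, the $A_lE$ with $l\le i$ and $l\in H$ have distinct degrees, while those with $l<i$ and $l\notin H$ have degree less than $\deg(A_iE)$. So $A_iE$ is not in the span of the $A_lE$ with $l<i$. Since each $A_l$ is monic of degree $l$, this means that $i\in I$.

By induction, the nonzero coefficients of $A_j$ have their indices in $I\cup\{j\}$. The sum \eqref{eq:update} thus has at most $t+1$ nonzero terms, and a subtraction step takes $\OO(tN)$ operations in $\LL$. An element in strict majority among at most $N$ elements can be found with $\OO(N)$ comparisons \cite{BM}. The other costs are as before.
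\end{proof}

\begin{rem}
The algorithm needs neither $t$ nor $d$ as input. The shape of $S$ is used only in Lemma~\ref{lem:box}. Hence, for any nonempty $S\subseteq[0,N-1]$, it decodes the span of the $g_w$ with $w\in S$ whenever $2\rk E<\min_{w\in S}|B_w|$.
\end{rem}

\subsection{Comparison with previous works}
The coefficient vectors of the $g_jZ$ are the columns of the Dickson matrix of $Z$, so Algorithm~\ref{alg:dec} and the decoder of \cite{CP} both combine elimination with a Feng--Rao vote. Working with the leading terms of the known word $Z$ removes three parts of the proof in \cite{CP}.
\begin{enumerate}
\item \emph{Locating the unknown entries.} Five lemmas of \cite{CP} describe where the unknown coefficients and their conjugates lie in the Dickson matrix of $E$. Here there are no unknown entries, and only the product rule of Lemma~\ref{lem:product} remains.
\item \emph{Discrepancies and candidate values.} In \cite{CP}, these are defined through the ranks of four nested submatrices at each position. One must show that candidate values are unique, that discrepancies lie in distinct rows and columns and count the rank, and that they determine the candidates. Here a vote is read from one coefficient, and we only use that elements of distinct degrees are independent.
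\item \emph{The second algorithm.} The decoder first proved correct in \cite{CP} computes many ranks separately. To reach $\widetilde{\OO}(N^4)$, an appendix reorganizes it as an elimination with formal variables and postponed operations. Here Proposition~\ref{pro:vote} holds however the $A_j$ were obtained, so they are simply kept from one round to the next. A second use of Lemma~\ref{lem:degrees} then bounds the work.
\end{enumerate}
The decoder of \cite{LBO}, which is for the Hamming metric, maintains a Gr\"obner basis of an interpolation module under a changing monomial order and weights its votes. Our argument needs neither a module structure nor weights.

\section{Conclusion and open questions}\label{sec:conclusion}

The decoding of rank metric Reed--Muller codes up to half the minimum distance, with $\widetilde{\OO}(N^4)$ operations in $\K$, follows from counting the degrees of the left multiples of the error. Two questions are left aside here.
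\begin{itemize}
\item Algorithm~\ref{alg:dec} stores one $A_j$ for each degree, although every left multiple of an annihilator of $E$ is again an annihilator. Can this redundancy be used to lower the complexity for every Abelian group, with an equally short proof?
\item The correctness proof uses the algebra only through Lemmas~\ref{lem:box}, \ref{lem:product} and~\ref{lem:degrees}. What does the method give for the sum-rank Reed--Muller codes of Neri and Zampella \cite{NZ}?
\end{itemize}

\end{document}
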